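\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\len}{length}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathbb X}
\newcommand{\bP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
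\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fW}{\mathfrak W}
\newcommand{\sv}{\mathsf v}
\newcommand{\sw}{\mathsf w}
\newcommand{\te}{\tilde e}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\la}{\lambda}

\begin{document}

\begin{center}
{\LARGE Quiver sheaves and $ADE$ fibrations with monodromy}

\vspace{0.2in}

{\large Claude. Autonomous unpublished manuscript}
\end{center}

\vspace{0.1in}

{\small
\begin{center}{\sc Abstract}\end{center}
{\leftskip=40pt \rightskip=40pt
\noindent We classify framed sheaves and framed complexes on threefolds fibered over a curve in deformed $ADE$ surfaces, allowing arbitrary global and local monodromy. The classifying data are sheaves on the curve, acted on by the Weyl group invariants in a corner of the framed deformed preprojective algebra. The correspondence is an equivalence of derived categories, and explicit stability conditions single out the torsion-free sheaves and the stable pairs. This answers a question of Szendr\H oi.
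\par}}

\section*{Introduction}

Let $X\to C$ be a threefold fibered over a curve in deformations of a resolved $ADE$ surface. Szendr\H oi~\cite{sz} attached to it a non-commutative $\PP^2$-bundle over $C$, and classified a class of framed sheaves on this bundle by non-degenerate representations of a Kronheimer--Nakajima quiver in $\Coh(C)$. Each such representation gives an object of the derived category of $X$, but the resulting objects are not characterized. His theorem excludes global monodromy, where loops in $C$ permute the exceptional curves~\cite{artin}. It also excludes local monodromy, where the fibres can be resolved simultaneously only after a ramified base change~\cite{km,ckv}; this occurs for Laufer's flop and for the threefolds over the Hitchin base~\cite{ddp}. He asked for an extension to the monodromic cases, and suggested that further branes should correspond to complexes of quiver representations.

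Theorem~\ref{thm:main} answers this question, and strengthens the classification in three ways. First, it allows any global and local monodromy, over any base of finite type. In particular it covers every projective crepant partial resolution of a threefold over the Hitchin base (Proposition~\ref{prop:all}). Second, it is an equivalence between all framed complexes and all complexes of quiver sheaves with bounded coherent cohomology. Third, it applies to an orbifold compactification of $X$ itself. There it determines which quiver sheaves are torsion-free sheaves and which are stable pairs, in every rank and in families. The last two points go beyond~\cite{sz} even when there is no monodromy.

Local monodromy changes the quiver. The new algebra is defined by explicit involutions. We bound the degrees of its generators and relations in general, but write the relations in closed form only when the monodromy involves pairwise non-adjacent nodes. Non-projective small resolutions are not treated.

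Apart from~\cite{sz}, the closest results are Nakajima's description of framed torsion-free sheaves on a single ALE surface~\cite{nak}, Karmazyn's unframed algebras for flops~\cite{kar}, and Gammelgaard's derived ADHM correspondence for $\PP^2$~\cite{gam}. We compare with these and other works in Remark~\ref{rem:earlier}.

Section~\ref{sec:surf} introduces the algebras and the families of surfaces, and Section~\ref{sec:defs} the fibrations. The results are stated in Section~\ref{sec:res} and proved in Section~\ref{sec:pfs}.

\section{Finite groups of type $ADE$, algebras and surfaces}\label{sec:surf}

Let $L$ be a complex vector space with basis $x,y$, and let $\Gamma<{\rm SL}(L)$ be finite and non-trivial. The nodes $a$ of the affine Dynkin diagram $\Delta$ index the irreps of $\Gamma$, with dimensions $\delta_a$ and central idempotents $e_a$. The node $0$ is the trivial irrep, and $\Delta_0=\Delta\setminus\{0\}$. Traces identify $\fh=Z(\C\Gamma)$ with $\C^\Delta$; let $\fh_0=\delta^\perp$. Grade $R=\C[\fh]$ by putting the coordinates $\la_a$ in degree $2$. Let $\fm$ be the ideal they generate, and $\la\in R\otimes Z(\C\Gamma)$ the tautological element.

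The simple reflection $r_c$ sends $\la_c$ to $-\la_c$, and $\la_a$ to $\la_a+n_{ac}\la_c$ for $a\ne c$, where $n_{ac}$ counts edges. For a proper subset $\Sigma\subset\Delta$, the $r_c$ with $c\in\Sigma$ generate a finite group $\fW_\Sigma$, and $R$ is free over $R_\Sigma=R^{\fW_\Sigma}$. Put $\fW=\fW_{\Delta_0}$. The normalizer $N$ of $\Gamma$ in ${\rm GL}(L)$ acts on $\Delta$, inducing all automorphisms of $\Delta_0$ \cite[Lemma 2.1]{artin}. Let $N_\Sigma$ be the stabilizer of $\Sigma$, and put $G_\Sigma=N_\Sigma/\Gamma$ and $G=N/\Gamma$. All modules are right modules.

\subsection{The algebras}
Let $F=R\otimes(TL*\Gamma)$ and $\omega=xy-yx$. The algebra $A=F/(\omega+\la)$ of~\cite{cbh} is free over $R$, and $A/\fm A$ is $\Pi=\C[x,y]*\Gamma$.

Write $\sv,\sw$ for the units of the two factors of $F\times R\Gamma$. The {\em framed algebra} $\Lambda$ is obtained by adjoining elements $i=\sw i\sv$ and $j=\sv j\sw$ of degree $1$, commuting with $R$ and $\Gamma$, subject to the relation
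\[\omega+ji+\la=0\quad\text{in }\sv\Lambda\sv .\]
Thus $A=\Lambda/\Lambda\sw\Lambda$. The relation eliminates $ji$ without overlaps, so
\begin{equation}\label{eq:basis}
\sv\Lambda=F\oplus Fj,\qquad \sw\Lambda=R\Gamma\oplus i\Lambda,\qquad Fj\cong F,\qquad i\Lambda\cong\sv\Lambda .
\end{equation}
An element $g\in N$ acts on $L$, on $\Gamma$ by conjugation, and on $R$ in such a way that $g(\la)=\det(g)\la$. It acts on $\Lambda$ with $g(i)=i$ and $g(j)=\det(g)j$.

Consider the doubled McKay quiver with an extra leaf at every node, and compose paths from left to right. By \cite[Theorem 3.4]{cbh}, $\Lambda$ is Morita equivalent to its path algebra over $R$, modulo the relations
\begin{equation}\label{eq:node}
\sum_{\alpha\text{ starting at }a}\epsilon(\alpha)\,\alpha\alpha^*+\la_a=0\qquad(a\in\Delta).
\end{equation}
Here $\epsilon(\alpha^*)=-\epsilon(\alpha)=\pm1$. There are no relations at the leaves. For $c\in\Delta$, let $m^c$ be the matrix of paths
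\[m^c_{\alpha\beta}=\epsilon(\beta)\,\alpha^*\beta,\]
indexed by the arrows $\alpha,\beta$ starting at $c$. The next lemma is an algebra version of the reflections of \cite{cbh,lus}.

\begin{lemma}\label{lem:sigma}
The algebra $(1-e_c)\Lambda(1-e_c)$ has a unique graded automorphism $\sigma_c$ which acts on $R$ as $r_c$ and is the identity modulo $\fm$. It fixes the arrows not incident to $c$, and sends $m^c$ to $m^c+\la_c\,{\rm Id}$.
\end{lemma}

\begin{proof}
Such an automorphism is the identity in degrees $0$ and $1$, so we may work with the quiver. The corner of the path algebra is freely generated by the arrows not incident to $c$ and the entries of $m=m^c$. The relation at $c$ contributes $m(m+\la_c)=0$. In the relation at $a\ne c$, the paths through $c$ contribute $-\sum_{\alpha\colon c\to a}m_{\alpha\alpha}$. These are defining relations, and the stated formula preserves them.

Two automorphisms as in the statement differ by an $R$-linear one with $m\mapsto m+t$, where the entries of $t$ are linear in the $\la_a$. The relation $m(m+\la_c)=0$ gives $tm+mt\equiv0$ modulo $\fm^2$. The entries of $m$ are linearly independent modulo $\fm$, since each relation~\eqref{eq:node} contains a path through a leaf. Applying a linear functional with $m\mapsto{\rm Id}$ gives $2t=0$.
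\end{proof}

By uniqueness, $g\sigma_cg^{-1}=\sigma_{g(c)}$ for $g\in N$. Given $\Sigma$, put
\[e=\sum_{a\notin\Sigma}e_a\in F,\qquad \te=e+\sw .\]
For $c\in\Sigma$, the involution $\sigma_c$ acts on $\te\Lambda\te$ and on its quotient $eAe$.

\begin{definition}
Let $\Lambda_\Sigma\subset\te\Lambda\te$ and $A_\Sigma\subset eAe$ be the subalgebras fixed by all $\sigma_c$ with $c\in\Sigma$. They are $N_\Sigma$-equivariant graded $R_\Sigma$-algebras.
\end{definition}

\begin{lemma}\label{lem:rigid}
The $\sigma_c$ define an action of $\fW_\Sigma$ on $eAe$. The algebra $A_\Sigma$ is free over $R_\Sigma$, and $A_\Sigma\otimes_{R_\Sigma}R=eAe$.
\end{lemma}

\begin{proof}
For the first claim, it suffices to show that a graded $R$-linear automorphism of $eAe$ which is trivial modulo $\fm$ is trivial. Otherwise its leading term in the $\fm$-adic filtration gives a nonzero derivation $\partial$ of $e\Pi e$ of degree $\le-2$. The algebra $e\Pi e$ is reflexive over its centre $\C[x,y]^\Gamma$, and away from the origin it is the endomorphism algebra of a vector bundle. Derivations of the centre extend to $\C[x,y]$, so $\partial$ vanishes on the centre for degree reasons. Away from the origin, $\partial$ is therefore the commutator with a unique traceless section. By reflexivity this section is an element of $e\Pi e$. It has negative degree, so it is zero, a contradiction.

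Now lift a homogeneous basis of $e\Pi e$ to invariant elements by averaging. The lifts form an $R$-basis of $eAe$, and hence an $R_\Sigma$-basis of $A_\Sigma$.
\end{proof}

\subsection{The surfaces}\label{sec:surfaces}
We recall some facts from \cite{kr,cs,cbh}. Put $A^0=A/(\la\cdot\delta)$ and $Z=e_0A^0e_0$. Then $Z$ is a commutative normal domain, and $\Spec Z\to\fh_0$ is the pullback of the semiuniversal deformation of $\C^2/\Gamma$ over $\fh_0/\fW$. The quotient modules of $e_0A^0$ which are regular representations of $\Gamma$ have a moduli space $\cY$, a projective simultaneous minimal resolution of $\Spec Z$. Its tautological bundle $\cR=\bigoplus\cR_a^{\oplus\delta_a}$ is $N$-equivariant and globally generated, with $\cR_0=\cO$. The classes $\varpi_a=\det\cR_a$, $a\in\Delta_0$, are dual to the exceptional curves of the central fibre. The map
\[A^0\to\RHom(\cR^\vee,\cR^\vee)\]
is an isomorphism on the central fibre~\cite{kv}, and so everywhere by the graded Nakayama lemma.

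The rigidity argument of Lemma~\ref{lem:rigid} shows that our action of $\fW$ on $Z$ is the usual one. For $\Sigma\subset\Delta_0$, let $\psi\colon\cY\to\cY'_\Sigma$ be the contraction defined by $\cL=\det(\cR e)$. Then $\cY_\Sigma=\cY_\Sigma'/\fW_\Sigma$ is Pinkham's simultaneous partial resolution over $\fh_0/\fW_\Sigma$; see~\cite{km}.

\begin{lemma}\label{lem:bundle}
The family $\cY_\Sigma$ is flat, and its fibres are normal. It carries an $N_\Sigma$-equivariant bundle $\cR_\Sigma$ of $A_\Sigma$-modules, of rank $\rho=\sum_{a\notin\Sigma}\delta_a^2$. This bundle is globally generated, has ample determinant, and satisfies
\[\cR_\Sigma e_0=\cO,\qquad \RHom(\cR_\Sigma^\vee,\cR_\Sigma^\vee)=A_\Sigma/(\la\cdot\delta).\]
\end{lemma}

\begin{proof}
On $\cY$ we have $H^1(\cO)=0$, and $H^2$ vanishes on coherent sheaves. Hence globally generated bundles have no $H^1$. Moreover, $H^0(E)\otimes H^0(E')\to H^0(E\otimes E')$ is onto for any two such bundles. Indeed, if $\cO^n\to E$ is onto on sections, with kernel $K$, then $H^1(K)=0$ and so $H^1(K\otimes E')=0$.

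The vanishing of $H^1(\cL^n)$ shows that $\cY'_\Sigma=\Proj\bigoplus H^0(\cL^n)$ is flat over $\fh_0$, that its fibres are the contractions of the fibres of $\cY$, and that ${\rm R}\psi_*\cO=\cO$. Put $M=H^0(\cR e)=e_0A^0e$. The surjectivity shows that $H^0(\cL^n)$ is $(\bigwedge^\rho M)^{\otimes n}$ modulo torsion. So $\cY'_\Sigma$ is the blowup of $\Spec Z$ at the module $M$. On it, $M$ modulo torsion becomes a bundle $\cR'$ with $\psi^*\cR'=\cR e$. By the projection formula, $\RHom(\cR'^\vee,\cR'^\vee)=eA^0e$.

By Lemma~\ref{lem:rigid}, the pair $(Z,M)$ arises from its $\fW_\Sigma$-invariants by the finite flat base change $R_\Sigma\to R$. Blowing up commutes with this base change. Hence $(\cY'_\Sigma,\cR')$ is the base change of a pair $(\cY_\Sigma,\cR_\Sigma)$, and all the claims descend.
\end{proof}

\section{Threefolds: definitions}\label{sec:defs}

\subsection{The geometry}
Let $B$ be a separated scheme of finite type over $\C$. Threefolds arise when $B$ is a curve $C$; more general bases are needed for families.

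\begin{definition}
An {\em $ADE$ datum} on $B$ consists of a proper subset $\Sigma\subset\Delta$, a $G_\Sigma$-torsor $\cT\to B$ and an equivariant map $s\colon\cT\to\fh/\fW_\Sigma$. It is {\em geometric} if $\Sigma\subset\Delta_0$ and $s$ maps to $\fh_0/\fW_\Sigma$. In that case we put
\[X_s=(s^*\cY_\Sigma)/G_\Sigma\longrightarrow B.\]
\end{definition}

The torsor carries the global monodromy, and the local monodromy lies in $\fW_\Sigma$. Taking $\Sigma=\emptyset$ gives the threefolds of~\cite{artin}. If in addition $\cT$ is induced from the centralizer of $\Gamma$, we are in the setting of~\cite{sz}. Trivial $\cT$ gives the fibrations of \cite{km,ckv}, and the case $\Sigma=\Delta_0$ contains those of~\cite{ddp}. The following is proved in Section~\ref{sec:crepant}.

\begin{proposition}\label{prop:all}
Let $C$ be a smooth connected curve, and let $\bar X\to C$ be the fibration of a geometric datum with $\Sigma=\Delta_0$. If $X$ is normal and $X\to\bar X$ is projective, birational and crepant, then $X\cong X_s$ over $\bar X$ for some geometric datum on $C$.
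\end{proposition}

The stack $\cC=[\cT/N_\Sigma]$ is a gerbe over $B$; \'etale locally, sheaves on it are $\Gamma$-sheaves on $B$. The representation $L$ defines a rank-two bundle $\cQ^\vee$ on $\cC$. Let $\tau\colon D=\PP(\cQ)\to\cC$ be the bundle of lines.

For a geometric datum, we compactify $X_s$ by $D$. Let $\C^*$ act on $\cY_\Sigma$ and its base through the grading. Pull $\cY_\Sigma$ back to $\cT\times\mathbb A^1$ along $(t,z)\mapsto z\cdot s(t)$, and let $\widetilde X$ be the quotient by $G_\Sigma$. Over $z=0$ its fibres are partial resolutions of $\C^2/\Gamma$. Remove the preimages of the origin in these fibres to obtain $\widetilde X^\circ$, and put
\[\pi\colon\XX_s=[\widetilde X^\circ/\C^*]\longrightarrow B.\]
This Deligne--Mumford stack is proper and flat over $B$. The Cartier divisor $z=0$ is $D$, and its complement is $X_s$. We write $\cO(1)=\cO(D)$.

\subsection{Sheaves of algebras and framed complexes}\label{sec:nc}
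For any datum, consider the $N_\Sigma$-equivariant algebras
\[\cO_\cT\otimes_{R_\Sigma}\Lambda_\Sigma,\qquad \cO_\cT[z]\otimes_{R_\Sigma}A_\Sigma .\]
In the second, $f\in R_\Sigma$ of degree $d$ acts as $s^*(f)z^d$, and the algebra is graded with $\deg z=1$. A {\em $\Lambda_s$-module}, respectively a {\em $\cP_s$-module}, is an equivariant quasi-coherent module on which $\gamma\in\Gamma\subset N_\Sigma$ acts as right multiplication by $\gamma^{-1}$.

These are modules over sheaves of algebras on $B$. To see this, fix a representation $U$ of $N$ containing every irrep of $\Gamma$. If $E$ is either algebra, then $\Gamma$ acts trivially on $\End_E(U\otimes_\Gamma E)$, which therefore descends to $B$. We call the results $\Lambda_s$ and $\cP_s$. The equivalence of module categories is $\Hom_\Gamma(U,-)$.

As in~\cite{sz}, let $\Coh\bP_s$ be the category of locally finitely generated graded $\cP_s$-modules modulo torsion. Here a module is torsion if every section is killed by all elements of large degree. Let $\D(\bP_s)$ be the derived category of graded modules, modulo complexes with torsion cohomology. Write $\D^b(\bP_s)$ for its bounded coherent part, and $\pi_*$ for the pushforward to $\cC$.

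Modulo $z$, the graded algebra is $\cO_\cT\otimes e\Pi e$. Away from the origin, $M\mapsto Me$ is a Morita equivalence from $\Pi$ to $e\Pi e$. So the divisor $z=0$ of $\bP_s$ is again $D$. We write $\iota$ for the inclusion of $D$ in either $\bP_s$ or $\XX_s$.

\begin{definition}
A bounded coherent complex $E$ on $\bP_s$ or $\XX_s$ is {\em framed} if ${\rm L}\iota^*E\cong\tau^*W$ for a complex $W$ on $\cC$. It is a {\em framed sheaf} if $E$ and $W$ are both sheaves. A coherent sheaf is {\em interior} if its restriction to $D$ is zero.
\end{definition}

Since $\tau^*$ is fully faithful, $E$ determines $W$ and the framing isomorphism up to unique isomorphism. So we regard framed complexes as forming full subcategories $\D^b_{\rm fr}(\bP_s)$ and $\D^b_{\rm fr}(\XX_s)$. Put
\[W(E)={\rm R}\tau_*{\rm L}\iota^*E,\qquad
V(E)=\begin{cases}{\rm R}\pi_*(E(-1))[1]&\text{on }\bP_s,\\
{\rm R}\pi_*(E\otimes\cR_\Sigma(-1))[1]&\text{on }\XX_s.\end{cases}\]
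Both are complexes on $\cC$; the last is computed equivariantly over $\cT$.

\section{Threefolds: the results}\label{sec:res}

\subsection{Quiver sheaves with monodromy}

\begin{definition}\label{def:adhm}
An {\em ADHM sheaf} is a $\Lambda_s$-module $M$ whose two parts $V=M\sv$ and $W=M\sw$ are coherent sheaves on $\cC$. It is {\em unframed} if $W=0$, and {\em non-degenerate} if it has no nonzero unframed quotient.

For an unframed $K$ and a generic point $\eta\in B$ of its support, put
\[\theta_\eta(K)=\len_\eta K-\rho\,\len_\eta K^\Gamma,\]
computing lengths \'etale locally on $B$. For a geometric datum, $M$ is {\em stable} if
\[\theta_\eta(K)\ge0\qquad\text{and}\qquad\theta_\eta(Q)<0\]
for all unframed submodules $K$ and quotients $Q$ of $M$, at all generic points of their supports. It is {\em pair-stable} if the same holds, except that at closed points $\eta$ we require $\theta_\eta(K)>0$ and $\theta_\eta(Q)\le0$ instead.
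\end{definition}

On a smooth curve, $\theta$ is thus computed from ranks, or from lengths when the sheaf is torsion.

If $\Sigma=\emptyset$, an ADHM sheaf is a pair $V,W\in\Coh\cC$ with maps
\[\mathcal B\colon V\otimes\cQ^\vee\to V,\qquad \mathcal I\colon W\to V,\qquad \mathcal J\colon V\otimes\det\cQ^\vee\to W\]
satisfying $\mathcal B\wedge\mathcal B+\mathcal I\mathcal J+s=0$. Sheaves on $\cC$ are modules over an Azumaya algebra on the \'etale cover $\cT\times^{G_\Sigma}\Delta$ of $B$. Over a smooth curve this algebra splits, by Tsen's theorem. So under global monodromy, the sheaves at an orbit of nodes merge into one sheaf on a cover of $C$.

For general $\Sigma$, we still have a finite quiver with finitely many relations.

\begin{proposition}\label{prop:pres}
The $\sigma_c$ define an action of $\fW_\Sigma$ on $\te\Lambda\te$. The algebra $\Lambda_\Sigma$ is free over $R_\Sigma$, and $\Lambda_\Sigma\otimes_{R_\Sigma}R=\te\Lambda\te$. If $\Sigma\neq\emptyset$ and $h$ is the largest Coxeter number of a component of $\Sigma$, then $\Lambda_\Sigma$ has a finite presentation over $R_\Sigma$ with generators of degree $\le h$ and relations of degree $\le2h$.
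\end{proposition}

In particular, an ADHM structure on $V\oplus W$ is the same as a $\fW_\Sigma$-equivariant action of $\te\Lambda\te$ on its pullback to the cameral cover $\cT\times_{\fh/\fW_\Sigma}\fh$.

\subsection{The main classification result}
Let $\D^b_{\rm coh}(\Lambda_s)$ be the derived category of complexes of $\Lambda_s$-modules whose cohomology is bounded and consists of ADHM sheaves.

\begin{theorem}\label{thm:main}
For every $ADE$ datum, $E\mapsto V(E)\oplus W(E)$ lifts to an equivalence
\[\D^b_{\rm fr}(\bP_s)\cong\D^b_{\rm coh}(\Lambda_s),\]
compatible with derived base change. Under this equivalence:
\begin{enumerate}
\item ADHM sheaves correspond to the framed complexes $E$ for which $W(E)$ is a sheaf, $H^qE=0$ for $q\ne0,1$, and $H^0E$ has no nonzero interior subsheaf.
\item Non-degenerate ADHM sheaves correspond to the framed sheaves on $\bP_s$ with no nonzero interior subsheaf.
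\end{enumerate}
For a geometric datum, $E\mapsto V(E)\oplus W(E)$ likewise lifts to an equivalence
\[\D^b_{\rm fr}(\XX_s)\cong\D^b_{\rm coh}(\Lambda_s).\]
Under this equivalence:
\begin{enumerate}\setcounter{enumi}{2}
\item Stable ADHM sheaves correspond to the framed sheaves on $\XX_s$ with no nonzero interior subsheaf. If $B$ is integral and $W$ is torsion-free, these are exactly the torsion-free sheaves framed by $W$.
\item Pair-stable ADHM sheaves correspond to the complexes $E$ on $\XX_s$ for which $H^0E$ is as in {\rm(3)}, $H^1E$ is zero-dimensional, the other $H^qE$ vanish, and $\Hom(T[-1],E)=0$ for all zero-dimensional sheaves $T$. Here zero-dimensional sheaves are understood to be supported in $X_s$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first equivalence is established in Sections~\ref{sec:morita}--\ref{sec:global}, and the second in Section~\ref{sec:derived}. Statements (1)--(4) are proved in Section~\ref{sec:stab}.
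\end{proof}

Fix $W\in\Coh\cC$. A family of objects of one of the four types, over a scheme $S$ of finite type, is a complex over $B\times S$ which is framed by the pullback of $W$ and whose derived fibres are of that type. For types (2) and (3), this is an $S$-flat family of framed sheaves.

\begin{corollary}
In each of the cases {\rm(1)--(4)}, the moduli stack of objects framed by $W$ is isomorphic to the stack of flat families of the corresponding ADHM sheaves with framing $W$.
\end{corollary}

\begin{proof}
Apply the theorem over $B\times S$. A bounded coherent complex is an $S$-flat sheaf if and only if its derived fibres over the closed points of $S$ are sheaves.
\end{proof}

Suppose that $X_s$ is a smooth threefold over a projective curve, and take $W=\cO$. Then (3) includes the ideal sheaves of all proper curves in $X_s$, and (4) includes all Pandharipande--Thomas pairs with proper support. Components in the fibres are allowed. The complexes with $W=0$ give all objects of $\D^b(\Coh X_s)$ with proper support.

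\begin{remark}\label{rem:earlier}
Without monodromy, (2) is the classification of~\cite{sz}. There the sheaves are described as embedding in a twist of a pullback from $C$, which rules out interior subsheaves. The monad we use is the one in~\cite{sz}, which goes back to \cite{kn,bgk}.

For $\PP^2$ over a point, with trivial $\Gamma$, degenerate ADHM data are interpreted as complexes in~\cite{bfg}. Gammelgaard~\cite{gam} proves in that case an equivalence between the bounded derived categories of the two abelian categories; we work instead with complexes having coherent cohomology. The non-commutative surfaces $\Proj(e\Pi e[z])$ are studied in~\cite{gg}, where framed sheaves on them are put in bijection with points of quiver varieties. For geometric parameters, $A_\Sigma$ is an instance of Van den Bergh's construction~\cite{vdb}. Karmazyn~\cite{kar} computes it for the six universal flops, by way of corners and Weyl group invariants.

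For a single smooth ALE surface, (3) is due to Nakajima~\cite{nak}, and our stability condition is modelled on his. In dimension three, Diaconescu~\cite{dia} relates ADHM sheaves to stable pairs on rank-two bundles over a curve, and Liu~\cite{liu} relates quasimaps to Bryan--Steinberg pairs on product fibrations of type $A$.
\end{remark}

\subsection{Some explicit quivers}
Suppose that no two nodes of $\Sigma$ are adjacent. For $c\in\Sigma$ and $a\notin\Sigma$ put
\[\nu^c=m^c+\tfrac12\la_c,\qquad q_c=\tfrac14\la_c^2,\qquad \mu_a=\la_a+\tfrac12\sum_{c\in\Sigma}n_{ac}\la_c .\]
These are $\fW_\Sigma$-invariant. As in Lemma~\ref{lem:sigma}, the quiver form of $\te\Lambda\te$ is generated by the arrows not incident to $\Sigma$ and the entries of the $\nu^c$. Its defining relations are
\begin{equation}\label{eq:explicit}
(\nu^c)^2=q_c,\qquad
\sum_\alpha\epsilon(\alpha)\alpha\alpha^*-\sum_{c\in\Sigma}\ \sum_{\beta\colon c\to a}\nu^c_{\beta\beta}+\mu_a=0,
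\end{equation}
where $\alpha$ runs over the remaining arrows starting at $a$. Taking invariants shows that~\eqref{eq:explicit} also presents $\Lambda_\Sigma$ over $R_\Sigma$.

In type $A_1$ with $\Sigma=\{1\}$, the threefold is locally $uv=w^2-q(t)$, a smoothing of a curve of nodes. Let $\Gamma$ act trivially on $W$. An ADHM sheaf is then given locally by $V,W,\mathcal I,\mathcal J$ and a $2\times2$ matrix $\nu$ of endomorphisms of $V$, with
\[\nu^2=q,\qquad \nu_{11}+\nu_{22}=\mathcal I\mathcal J .\]
In type $D_4$, let $\Sigma$ consist of the three outer nodes of $\Delta_0$. Then~\eqref{eq:explicit} is a framed version of the length-two algebra of~\cite{kar}, and the theorem classifies framed torsion-free sheaves on Laufer's flop.

\section{Proofs}\label{sec:pfs}

From now on $\iota^*$, $\tau_*$ and $\pi_*$ are derived. Derived categories are unbounded unless marked otherwise. We regard them as stable $\infty$-categories, so that they can be glued.

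\subsection{Framed complexes as modules}\label{sec:morita}
Until Section~\ref{sec:global}, let $B=\Spec k$ and let $\cT$ be trivial. Thus $s$ is a homomorphism $R_\Sigma\to k$, and $P=k[z]\otimes_{R_\Sigma}A_\Sigma$. This algebra is free over $k[z]$. It is noetherian, because $P/zP=k\otimes e\Pi e$ is.

Choose a homogeneous system of parameters $f_1,f_2$ of $\C[x,y]^\Gamma$, and let $\kappa$ be their Koszul complex on $P/zP$. It is torsion, and perfect over $P$. Call a complex $M$ of graded modules {\em saturated} if $\RHom(\kappa(n),M)=0$ for all $n$. Equivalently, the Koszul complex of $f_1,f_2$ on $\iota^*M$ is acyclic. A saturated torsion complex is zero, since $f_1,f_2$ act locally nilpotently on the cohomology of $\iota^*M$, and $z$ does on that of $M$.

It follows that the $\kappa(n)$ generate the torsion complexes, that every $M$ lies in a unique triangle
\begin{equation}\label{eq:sat}
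M^{\rm tor}\to M\to M^{\rm sat},
\end{equation}
and that $\D(\bP_s)$ is the category of saturated complexes. The triangle commutes with sums, with $\iota^*$, and with extension and restriction of scalars along $k\to k'$. The images $\cO(n)$ of the $P(n)$ are compact generators, and $\RHom(\cO(-n),M)=\pi_*M(n)=M^{\rm sat}_n$.

Let $\cO_\infty=\iota_*(\cO_{\PP^1}\otimes\C\Gamma)$. The right adjoint of $\iota_*$ is $\iota^*(1)[-1]$, so $\cO_\infty$ is compact and
\begin{equation}\label{eq:inf}
\RHom(\cO_\infty(n),E)=\tau_*(\iota^*E(1-n))[-1].
\end{equation}
Let $\Fr\subset\D(\bP_s)$ consist of all $E$ with $\iota^*E$ in the image of $\tau^*$. A complex on $\PP^1$ is a pullback if and only if its twist by $\cO(-1)$ has zero pushforward. Hence $\Fr$ is the right orthogonal of $\cO_\infty(2)$. Put $\Psi=V\oplus W\colon\Fr\to\D(k)$.

\begin{lemma}\label{lem:morita}
The functor $\Psi$ is corepresented by a compact generator $\cG$ of $\Fr$. Hence $\Fr\cong\D(\cE)$ for $\cE=\RHom(\cG,\cG)$, and $\Psi$ becomes the forgetful functor. Both $\cG$ and $\cE$ commute with derived base change. An object $E\in\Fr$ is bounded and coherent if and only if $\Psi(E)$ is.
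\end{lemma}

\begin{proof}
Since $\Fr$ is the right orthogonal of a compact object, its inclusion preserves sums and has a left adjoint. Apply the adjoint to $(\cO(1)\oplus\cO_\infty(1))[-1]$. By~\eqref{eq:inf}, the result is a compact object $\cG$ corepresenting $\Psi$.

If $W(E)=0$, then $\iota^*E=0$, so $z$ is invertible on $E$. If also $V(E)=0$, then every $\pi_*E(n)$ vanishes and $E=0$. So $\cG$ generates, and the equivalence is Keller's theorem~\cite{kel}. Extension and restriction of scalars preserve $\Fr$ and commute with $\Psi$. By adjunction, $\cG\otimes^{\rm L}_kk'$ corepresents $\Psi$ over $k'$, and its endomorphisms are $\Psi(\cG)\otimes^{\rm L}_kk'$.

Let $M$ be a finitely generated graded module. Then $\iota^*M^{\rm tor}$ is the local cohomology of a bounded coherent complex over $k[f_1,f_2]$. So it is bounded and coherent over $k$ in each degree, and zero in large degrees. On the cohomology of $M^{\rm tor}$, the element $z$ is therefore bijective in large degrees. It is also locally nilpotent. Hence
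\begin{equation}\label{eq:serre}
\pi_*M(n)=M_n\qquad(n\gg0).
\end{equation}
By descending induction, every $\pi_*M(n)$ is bounded and coherent. So $\Psi$ preserves bounded coherent objects.

Conversely, let $M\in\Fr$ be saturated, with $V$ and $W$ bounded and coherent. We have $M_{-1}=V[-1]$, and triangles
\[M_{n-1}\xrightarrow{z}M_n\to W\otimes_{\Gamma}\Pi_ne\qquad(n\ge0).\]
So the cone of $z$ on $M_{\ge0}$ is $M_0$ in degree zero, and agrees with $W\otimes_\Gamma\Pi e$ in positive degrees. Its cohomology is bounded and finitely generated over $P/zP$, and it contains $H^q(M_{\ge0})/z$. By the graded Nakayama lemma, $M_{\ge0}$ has bounded, finitely generated cohomology.
\end{proof}

\subsection{The monad}\label{sec:monad}
Let $\Sigma=\emptyset$. In this subsection, $\Lambda$ and $F$ denote their base changes to $k$. To a $\Lambda$-module $M=V\oplus W$ attach the complex
\[\Phi(M)=\big[\,V\otimes\cO(-1)\xrightarrow{a}(V\otimes_\C L\oplus W)\otimes\cO\xrightarrow{b}V\otimes\cO(1)\,\big]\]
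in degrees $-1,0,1$, where unmarked tensor products are over $k\Gamma$. For $v\in V$ put $u(v)=vx\otimes y-vy\otimes x+vj$. The maps are
\begin{align*}
a(v\otimes p)&=(v\otimes x)\otimes yp-(v\otimes y)\otimes xp+u(v)\otimes zp,\\
b((v\otimes\ell)\otimes p)&=v\otimes\ell p-v\ell\otimes zp,\qquad b(w\otimes p)=-wi\otimes zp .
\end{align*}
The relation of $\Lambda$ gives
\begin{equation}\label{eq:bu}
b(u(v)\otimes p)=vx\otimes yp-vy\otimes xp+v\la\otimes zp .
\end{equation}
Hence $ba(v\otimes p)=v\otimes(\omega+\la z^2)p=0$.

The functor $\Phi$ is exact and preserves sums, and it extends to complexes by totalization. At $z=0$, the complex $\Phi(M)$ is the sum of $\tau^*W$ and an exact Koszul complex. By~\eqref{eq:serre} and descending induction from the cohomology of $\PP^1$, we have $\pi_*\cO(n)=P_n$ for $n\ge-2$. So $\Phi$ maps $\D(\Lambda)$ to $\Fr$, and $\Psi\Phi$ is the forgetful functor.

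\begin{proposition}\label{prop:monad}
The functor $\Phi\colon\D(\Lambda)\to\Fr$ is an equivalence. In particular, $\cE=\Lambda$.
\end{proposition}

\begin{proof}
We first show that $\Phi(\sv\Lambda)$ corepresents $V$ on $\Fr$. By~\eqref{eq:basis}, the module $\sv\Lambda$ has $V=F$ and $W=Fj$, so
\[V\otimes_\C L\oplus W=F\otimes_\C L\oplus u(F).\]
Grade $F$ by word length. By~\eqref{eq:bu}, the complex $\Phi(\sv\Lambda)$ is the union of the subcomplexes
\[\Phi_n=\big[F_{<n}\otimes\cO(-1)\to(F_{<n}\otimes_\C L\oplus u(F_{<n}))\otimes\cO\to F_{\le n}\otimes\cO(1)\big].\]
The first is $\Phi_0=\cO(1)[-1]$. Since $F_{n+1}=F_n\otimes_\C L$, the quotient $\Phi_{n+1}/\Phi_n$ is $F_n$ tensored with the total complex of
\[\big[\cO(-1)\to L\otimes_\C\cO\big]\xrightarrow{\ z\ }\big[\cO\to L\otimes_\C\cO(1)\big].\]
Both inner maps are $p\mapsto x\otimes yp-y\otimes xp$. By the Koszul sequence on $\PP^1$, this total complex is $\cO_\infty(2)[-1]$, which is left orthogonal to $\Fr$. So for $E\in\Fr$, restriction to $\Phi_0$ is an isomorphism
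\[\RHom(\Phi(\sv\Lambda),E)\cong\RHom(\cO(1)[-1],E)=V(E).\]
For $E=\Phi(M)$, its composite with the map from $\RHom(\sv\Lambda,M)=V$ is the identity of $V$.

Next let $M_0=\sw\Lambda/i\Lambda$, which has $V=0$ and $W=k\Gamma$. Then $\Phi(M_0)=\cO$. For a module $M$, \eqref{eq:basis} gives $\RHom(M_0,M)=[W\xrightarrow{i}V]$. On the other side,
\[\RHom(\cO,\Phi(M))=\big[V\otimes_\C L\oplus W\xrightarrow{b}V\otimes_\C(L\oplus\C z)\big]\simeq[W\xrightarrow{-i}V].\]
On $H^0$, the functor $\Phi$ induces the identity of $\ker i$. In $H^1$, the class of $v\in V$ is the extension obtained by adjoining to $W$ a free generator $w$ with $wi=v$. Its image is the class of $-v\otimes z$. So $\Phi$ induces an isomorphism here too.

The modules $\sv\Lambda$ and $M_0$ are compact generators of $\D(\Lambda)$. Their images are compact in $\Fr$, and we have shown that $\Phi$ is fully faithful on them. The images also generate, since $V(E)=\pi_*E=0$ implies $W(E)=0$. Hence $\Phi$ is an equivalence.
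\end{proof}

For $k=R$, the functor $\Phi$ commutes with twisting by $g\in N$: let $g$ act on $P$ and on $L$, and multiply the first term by $\det g$. So the identification $\cE=\Lambda$ is $N$-equivariant.

\subsection{Local monodromy}\label{sec:local}
Let $\cE_\Sigma$ be the algebra of Lemma~\ref{lem:morita} in the universal case $k=R_\Sigma$.

\begin{proposition}\label{prop:local}
There is an $N_\Sigma$-equivariant isomorphism $\cE_\Sigma\cong\Lambda_\Sigma$. For every $k$ we have $\cE=k\otimes_{R_\Sigma}\Lambda_\Sigma$.
\end{proposition}

\begin{proof}
Let $\Sigma'\subset\Sigma$ and take $k=R_{\Sigma'}$. Mark the objects attached to $\Sigma'$ with a prime. Lemma~\ref{lem:rigid} gives $P=eP'e$. The functor $M\mapsto Me$ has the fully faithful left adjoint $-\otimes_P^{\rm L}eP'$. Both commute with $\iota^*$. Both preserve torsion complexes, the second because it sends $\kappa$ to $e\kappa'$. So they descend to an adjoint pair on the quotient categories, with invertible unit. On $D$ they are inverse equivalences, so they preserve framed objects.

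We have $\Psi(Me)=\Psi'(M)\te$. The left adjoint therefore takes $\cG$ to the summand of $\cG'$ cut out by $\te$. Full faithfulness and base change give
\begin{equation}\label{eq:corner}
\cE_\Sigma\otimes_{R_\Sigma}R_{\Sigma'}\cong\te\,\cE_{\Sigma'}\te .
\end{equation}
These isomorphisms are transitive in $\Sigma'$, since they are obtained by transporting natural endomorphisms of $\Psi$.

For $\Sigma'=\emptyset$ we get $\cE_\Sigma\otimes_{R_\Sigma}R=\te\Lambda\te$. By faithful flatness, $\cE_\Sigma$ is an ordinary algebra, flat over $R_\Sigma$. It is the ring of invariants of $\fW_\Sigma$ acting on $\te\Lambda\te$ through the factor $R$. All our constructions commute with $N_\Sigma$, so the subalgebra $\cE_\Sigma$ is $N_\Sigma$-stable. In particular it is stable under scalars, and it contains $e$ and $\sw$, so it is graded.

The action of $\fW_\Sigma$ is thus graded, and it is trivial modulo $\fm$. For $\Sigma=\{c\}$, the uniqueness in Lemma~\ref{lem:sigma} shows that $r_c$ acts as $\sigma_c$. In general, \eqref{eq:corner} with $\Sigma'=\{c\}$ shows that $\sigma_c$ fixes $\cE_\Sigma$ for each $c\in\Sigma$. Hence $\sigma_c=1\otimes r_c$, and $\cE_\Sigma=\Lambda_\Sigma$. The last claim follows by base change and flatness.
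\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pres}]
Only the degree bounds remain. A graded presentation lifts from the fibre at the origin by flatness. So it suffices to treat $\te\bar\Lambda\te$, where $\bar\Lambda=\Lambda/\fm\Lambda$ is quadratic over its semisimple part of degree zero.

The quotient $\bar\Lambda/\bar\Lambda\te\bar\Lambda$ is Morita equivalent to the preprojective algebra of $\Sigma$, which vanishes in degrees $>h-2$ \cite{bbk}. Filter it by simple $\bar\Lambda$-modules. We find that its $\Tor_1$ and $\Tor_2$ with $\bar\Lambda_0$ lie in degrees $\le h-1$ and $\le h$. So the right module $\bar\Lambda\te\bar\Lambda$ has a projective presentation $P_2\to P_1$, generated in degrees $\le h$ and $\le h-1$ respectively. Here $P_1$ is a sum of summands of $\te\bar\Lambda$.

Multiply on the right by $\te$. The $\te\bar\Lambda\te$-module $\bar\Lambda\te$ is then generated in degrees $\le h-1$. Consequently $P_2\te$, which gives its relations, is generated in degrees $\le2h-1$.

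Finally, $\te\bar\Lambda_{>0}$ has a presentation with generators in degree $1$ and relations in degree $2$. Multiplying by $\te$ again, the right module $\te\bar\Lambda_{>0}\te$ has generators in degrees $\le h$ and relations in degrees $\le2h$. The minimal generators and relations of this module have the same degrees as those of the algebra.
\end{proof}

\subsection{Global monodromy}\label{sec:global}
Now take any datum. The triangles~\eqref{eq:sat} are unique and commute with base change, so they glue. Hence $\D(\bP_s)$ is the category of locally saturated complexes, and both it and $\Fr$ satisfy \'etale descent on $B$.

Let $B'$ be an affine $B$-scheme over which $\cT$ can be trivialized. The category $\Fr(B')$ and the functor $\Hom_\Gamma(U,\Psi)$ are defined without choosing a trivialization. By Lemma~\ref{lem:morita} and Proposition~\ref{prop:local}, this functor is corepresented by a compact generator which commutes with base change, and whose endomorphisms form an ordinary algebra $\cE(B')$. We obtain equivalences $\Fr(B')\cong\D(\cE(B'))$, functorial in $B'$.

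A trivialization identifies $\cE(B')$ with $\Lambda_s(B')$. We claim that this identification does not depend on the choice. A pair of trivializations is pulled back from the universal pair on $G_\Sigma\times\fh/\fW_\Sigma$. This scheme is reduced and the algebras on it are free, so we may compare on the slices $\{g\}\times\fh/\fW_\Sigma$. There the claim is the equivariance in Proposition~\ref{prop:local}.

The local equivalences therefore glue to $\Fr\cong\D(\Lambda_s)$, compatibly with base change. By Lemma~\ref{lem:morita}, the bounded coherent parts correspond. This is the first equivalence of Theorem~\ref{thm:main}.

\subsection{A derived equivalence}\label{sec:derived}
We use the following result of Van den Bergh \cite[Section 3.2]{vdb}. Let $f\colon Y\to Y_0$ be a projective morphism to a noetherian affine scheme, with fibres of dimension $\le1$ and ${\rm R}f_*\cO=\cO$. Let $\cR$ be a globally generated bundle with $H^1(\cR^\vee)=0$, with ample determinant, and with $\cO$ as a summand. Then $\cR^\vee$ is a tilting generator, and $\RHom(\cR^\vee,-)$ is an equivalence of bounded coherent derived categories.

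\begin{proposition}
For a geometric datum, the functor $E\mapsto\bigoplus_n\pi_*(E\otimes\cR_\Sigma(n))$ is an equivalence $\D(\XX_s)\cong\D(\bP_s)$. It identifies the bounded coherent parts, and commutes with $\iota^*$, $V$, $W$ and base change. It sends a coherent sheaf to a complex in degrees $0$ and $1$.
\end{proposition}

\begin{proof}
The functor is defined globally, so we may assume that $B$ is affine and $\cT$ is trivial. By Lemma~\ref{lem:bundle} and flatness of $\cY_\Sigma$, we have $\RHom(\cR_\Sigma^\vee,\cR_\Sigma^\vee)=P$ on $\widetilde X$. So the quoted result applies to $\widetilde X\to\Spec e_0Pe_0$. Its $\C^*$-equivariant form identifies $\D([\widetilde X/\C^*])$ with the derived category of graded $P$-modules.

This equivalence is linear over $e_0Pe_0$, over which $P$ is finite. It therefore matches torsion complexes with complexes supported on $\widetilde X\setminus\widetilde X^\circ$, and we pass to the quotients. At $z=0$ the functor is $E\mapsto{\rm R}\Gamma(\C^2\setminus0,E)e$, the identification used in Section~\ref{sec:nc}. The last claim holds because $\widetilde X$ has cohomological dimension at most one.
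\end{proof}

\subsection{Sheaves and stability}\label{sec:stab}
Let $\cH$ be the abelian category of framed complexes $E$ for which $V(E)$ and $W(E)$ are sheaves. It is equivalent to the category of ADHM sheaves.

If $T$ is interior, then $z\colon T(-1)\to T$ is bijective. This is clear on $\XX_s$. On $\bP_s$ it holds because the surjections $T_n\to T_{n+1}$ of coherent sheaves are eventually bijective. So $T$ is framed, with $W=0$.

\begin{lemma}\label{lem:heart}
The following hold on $\bP_s$ and on $\XX_s$.
\begin{enumerate}
\item[(a)] If $E$ is a framed sheaf, then $V(E)$ lies in degrees $-1$ and $0$. If $E$ has no nonzero interior subsheaf, then $E\in\cH$.
\item[(b)] Let $E$ be a framed complex with $W(E)$ a sheaf. Then $H^qE$ is interior for $q\ne0$. Moreover, $E\in\cH$ if and only if $H^qE=0$ for $q\ne0,1$ and both $H^0E$ and $H^1E[-1]$ lie in $\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
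(a) Let $M^q_n$ be the $q$-th cohomology sheaf of $\pi_*E(n)$ on $\bP_s$, or of $\pi_*(E\otimes\cR_\Sigma(n))$ on $\XX_s$. The cohomology of $\tau^*W(n)$ shows that $z\colon M^q_{n-1}\to M^q_n$ is injective for $q\ge2$ and $n\ge0$. By~\eqref{eq:serre} and Section~\ref{sec:derived}, these sheaves vanish for $n\gg0$. So $M^q_{-1}=0$ for $q\ge2$, which is the first claim.

In the same way, $z\colon M^0_{n-1}\to M^0_n$ is always injective, and it is bijective for $n<0$. So $M^0_{-1}$ is divisible by every power of $z$. Suppose that it is nonzero. On $\bP_s$, the submodule $\bigcap_lz^lM^0$ defines a nonzero interior subsheaf of $E$. On $\XX_s$, local sections of $M^0_{-1}$ are maps $\cR_\Sigma^\vee(1)\to E$. They vanish near $D$ by Krull's intersection theorem, so their images generate a nonzero interior subsheaf.

(b) The triangle $E(-1)\to E\to\iota_*\tau^*W$ shows that $z$ is surjective on $H^qE$ for $q\ne0$. These sheaves are thus interior, and $H^0E$ is framed by $W$. By (a), the spectral sequence
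\[H^pV(H^qE)\Rightarrow H^{p+q}V(E)\]
has two adjacent columns, so it degenerates. Hence $V(E)$ is a sheaf if and only if each $V(H^qE)$ lies in degree $-q$. For $q\ne0,1$ this means $\Psi(H^qE)=0$, that is, $H^qE=0$.
\end{proof}

In particular, every $E\in\cH$ lies in an exact sequence
\begin{equation}\label{eq:ses}
0\to H^0E\to E\to H^1E[-1]\to0
\end{equation}
in $\cH$. Since $\cH$ lies in degrees $0$ and $1$, monomorphisms in $\cH$ are injective on $H^0$, and epimorphisms are surjective on $H^1$.

\begin{proof}[Proof of {\rm(1)} and {\rm(2)}]
Let $T$ be an interior sheaf on $\bP_s$. Then $\pi_*T(-1)\cong\pi_*T(n)$ for all $n$, so $T[-1]\in\cH$ by~\eqref{eq:serre}. Since $\cH$ has no negative Ext groups, a sheaf in $\cH$ admits no nonzero map from $T$. Together with Lemma~\ref{lem:heart}, this proves (1). It follows that the unframed objects of $\cH$ are exactly the $T[-1]$. So $E\in\cH$ has a nonzero unframed quotient if and only if $H^1E\ne0$, which proves (2).
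\end{proof}

\begin{proof}[Proof of {\rm(3)} and {\rm(4)}]
Let $T$ be an interior sheaf on $\XX_s$, and let $\eta$ be a generic point of the image of its support in $B$. Over the local ring at $\eta$, the support of $T$ is proper of dimension at most one, and it lies in the fibre. Riemann--Roch gives
\[\chi_\eta(T\otimes\cR_\Sigma)-\rho\,\chi_\eta(T)=d_\eta(T),\]
where $d_\eta(T)$ is the degree of $\det\cR_\Sigma$ on the $1$-cycle of $T$. By ampleness $d_\eta(T)\ge0$, with equality exactly when the support is finite over $\eta$. Since $\cR_\Sigma e_0=\cO$, there are two cases.
\begin{itemize}
\item If $T[-1]\in\cH$, then $\theta_\eta(T[-1])=d_\eta(T)\ge0$.
\item If $T\in\cH$, then $\theta_\eta(T)=-d_\eta(T)<0$. Equality is impossible, because $T\otimes\cR_\Sigma$ has zero underived pushforward.
\end{itemize}

Let $E\in\cH$. Suppose that $H^0E$ has no nonzero interior subsheaf. Then every unframed subobject $K$ has $H^0K=0$, so $\theta_\eta(K)\ge0$. Conversely, let $T$ be the largest interior subsheaf of $H^0E$. By Lemma~\ref{lem:heart}(a), $H^0E/T$ lies in $\cH$. So does $T$, since $H^{-1}V(T)\subset H^{-1}V(H^0E)=0$. Thus $T$ is a subobject of $E$ in $\cH$, and $\theta_\eta(T)<0$ unless $T=0$. We have shown:
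\begin{equation}\label{eq:sub}
\begin{gathered}
\theta_\eta(K)\ge0\text{ for all unframed }K\subset E\text{ and all }\eta\\
\iff H^0E\text{ has no nonzero interior subsheaf.}
\end{gathered}
\end{equation}

If $H^1E=0$, then every unframed quotient $Q$ has $H^1Q=0$, so $\theta_\eta(Q)<0$. If $H^1E\ne0$, then the quotient $H^1E[-1]$ has $\theta_\eta\ge0$. With~\eqref{eq:sub} and Lemma~\ref{lem:heart}(a), this proves the first part of (3).

Now let $B$ be integral and $W$ torsion-free, and let $T$ be the torsion subsheaf of a sheaf $E$ framed by $W$. Then $T|_D$ embeds in $\tau^*W$. If it were nonzero, $D$ would be a component of the support of $T$, and $z$ would not be injective on $E$. So $T$ is interior. Interior sheaves are torsion, so (3) follows.

For (4), note that $T[-1]\in\cH$ for every zero-dimensional $T$. So the complexes in the statement lie in $\cH$. We may thus assume that $E\in\cH$ and that the conditions~\eqref{eq:sub} hold.

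Unframed subobjects of $E$ then have the form $T[-1]$. One of them has $\theta_\eta=0$ at a closed point $\eta$ if and only if there is one with $T$ nonzero and zero-dimensional. This happens if and only if $\Hom(T'[-1],E)\ne0$ for some zero-dimensional $T'$, because the image of such a map is $T[-1]$ with $T$ a quotient of $T'$.

The condition on quotients, applied to $H^1E[-1]$, forces $H^1E$ to be zero-dimensional. Conversely, suppose that $H^1E$ is zero-dimensional, and let $Q$ be an unframed quotient. Then $H^1Q$ is zero-dimensional too. By~\eqref{eq:ses}, $\theta_\eta(Q)=-d_\eta(H^0Q)\le0$. The inequality is strict if $\eta$ is not closed, since $\eta$ then lies under the support of $H^0Q$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Crepant partial resolutions}\label{sec:crepant}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
Let $\Theta\subset\Pic(\cY)_\Q$ be the span of the $\varpi_a$, which we regard as fundamental weights. We use two standard facts about a geometric fibre $Y_\la\to\bar Y_\la$ of $\cY\to\Spec Z$. First, the classes of its exceptional curves are the simple roots of the system of positive roots vanishing at $\la$; see \cite{kr} and \cite[Theorem 1]{km}. Second, $\Theta\cong\Pic(Y_\la)_\Q$. Indeed, the family is topologically trivial, so $H^1(Y_\la,\Q)=0$, the Chern class is rationally injective, and the $\varpi_a$ form a basis of $H^2$. By the Lefschetz principle, both facts hold over algebraically closed extensions of $\C$.

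The map $\cY\to\Spec Z$ is small, so $\fW\rtimes G$ acts on $\Pic\cY$. The group $G$ permutes the $\varpi_a$, and $r_c$ fixes $\varpi_a$ for $a\ne c$. Removing the preimages of the root hyperplanes does not change $\Pic\cY$. On their complement, $\cR_c$ and $r_c^*\cR_c$ are the images of $m^c$ and $m^c+\la_c$. These are complementary summands of $\bigoplus_a\cR_a^{\oplus n_{ac}}$. Hence $r_c\varpi_c=\sum_an_{ac}\varpi_a-\varpi_c$, and the action on $\Theta$ is the usual action on weights.

Every $\xi\in\Theta$ therefore has an ample model over $\Spec Z$. It is $\cY'_\Sigma$ if $\xi$ is dominant with stabilizer $\fW_\Sigma$, and in general it is a translate of such a model. Let $Y(\la,\xi)$ be its fibre at $\la$, a crepant partial resolution of $\bar Y_\la$ with an ample rational class. The stabilizer of $\la$ in $\fW$ acts trivially on $\bar Y_\la$, and each of its orbits in $\Theta$ contains a unique $\xi$ which is nef on $Y_\la$. Such a $\xi$ is relatively nef over a neighbourhood of $\la$, and hence semiample there by the base point free theorem. So $Y(\la,\xi)$ is then the contraction of $Y_\la$ defined by $\xi$.

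Every crepant partial resolution of $\bar Y_\la$ is dominated by $Y_\la$. So the polarized crepant partial resolutions over a geometric point $b$ of $\fh_0/\fW$ correspond bijectively to $\fW$-orbits of pairs $(\la,\xi)$ with $\la$ over $b$. Equivalently, they correspond to a dominant $\xi$, with stabilizer $\fW_\Sigma$ say, together with a lift of $b$ to $\fh_0/\fW_\Sigma$. This bijection commutes with $G$ and with automorphisms of the ground field over $\C$.

Let $\bar X$ be defined by $b\colon\cT\to\fh_0/\fW$, and choose a relatively ample class on $X$. Apply the bijection at the geometric generic points of $\cT$. Each component of $\cT$ receives a dominant weight and a rational lift of $b$. The lift is regular, because $\cT$ is normal and $\fh_0/\fW_\Sigma\to\fh_0/\fW$ is finite. The components which receive a fixed weight $\xi$ form a torsor under the stabilizer of $\xi$ in $G$. Extend its structure group to $G_\Sigma$. This gives a geometric datum, and $\xi$ defines a relatively ample class on $X_s\to\bar X$.

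By construction, $X$ and $X_s$ have the same polarized geometric generic fibre. So they agree, with their polarizations, over a dense open subset of $C$. The fibres of $X_s$ contain no exceptional divisor. Neither do the fibres of $X$. Indeed, the pair $(\bar X,\bar X_t)$ is purely log terminal by inversion of adjunction \cite[Theorem 5.50]{kom}, whereas a crepant exceptional divisor centred in $\bar X_t$ would have discrepancy at most $-1$ for this pair. Thus $X$ and $X_s$ are isomorphic in codimension one, and their ample classes differ by a combination of fibres. Both are normal, so they are isomorphic over $\bar X$.
\end{proof}

\end{document}
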